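\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{rep}[2]{\renewcommand{\reptitle}{#1~\ref{#2}}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pnum}{\begin{enumerate}[label=(\roman*)]}{\end{enumerate}}

\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
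\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\begin{center}
\textbf{\large Handlebody Groups and Heegaard Splittings in Quantum Representations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
A Heegaard splitting is a double coset of the handlebody group in the mapping class group, and Birman has asked what becomes of these double cosets in new finite or infinite quotients. We answer this for the $\SO(3)$ quantum representations at every prime level $p\ge5$ and in every genus $g\ge2$. We prove that the closure of the image of the handlebody group contains the whole special unitary group of the orthogonal complement of the empty skein. It follows that the closure of a double coset remembers only the Witten-Reshetikhin-Turaev invariant of the three-manifold. The congruence quotients remember more: Away from finitely many primes, they see exactly one further invariant, an ideal in a cyclotomic ring. This ideal obstructs destabilization, and it separates Heegaard splittings of homology spheres that agree modulo any prescribed term of the lower central series of the Torelli group.
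\end{abstract}

\tableofcontents

\section{Introduction and summary}
Heegaard splittings turn questions about closed three-manifolds into questions about mapping class groups. Let $H$ be an oriented handlebody of genus $g$ with boundary $\Sigma$. Gluing $H$ to its mirror image by $\varphi\in\Map(\Sigma)$ produces a closed oriented three-manifold $M_\varphi$ together with a splitting. Two splittings are \emph{equivalent} if they are related by an orientation-preserving homeomorphism that respects the two handlebodies and their order. This happens exactly when the gluing maps lie in the same double coset of the \emph{handlebody group} $\Map(H)\subset\Map(\Sigma)$. One manifold can have several inequivalent splittings of the same genus. They become equivalent after sufficiently many stabilizations, which is one reason why it is hard to tell them apart.

Birman~\cite{bir75} found invariants of splittings by passing to the symplectic quotient of $\Map(\Sigma)$, and the double cosets in this quotient were classified by Birman, Johnson and Putman~\cite{bjp}. For the image of the handlebody group in the next Johnson-Morita quotient, see~\cite{bbb}. In~\cite[Problem~21]{bir06}, Birman poses the problem of studying the double cosets in new finite or infinite quotients of the mapping class group. For a given quotient, this involves three tasks: One has to identify the image of the handlebody group, classify its double cosets, and decide whether they see more than the manifold.

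In this article, we carry this out for the \emph{$\SO(3)$ quantum representations} at a prime level $p\ge5$, in the skein-theoretic form of~\cite{bhmv}. They provide the following:
\begin{itemize}
\item A finite-dimensional Hilbert space $V$ spanned by skeins in $H$. The empty skein is a unit vector $v$, and we write $W=v^\perp$.
\item A unitary operator $T_\gamma$ on $V$ for every essential simple closed curve $\gamma\subset\Sigma$. Sending the Dehn twist about $\gamma$ to $T_\gamma$ defines a projective representation of $\Map(\Sigma)$. We denote by $\Gamma$ the group generated by the $T_\gamma$, and by $\Lambda\subset\Gamma$ the subgroup of lifts of elements of $\Map(H)$, see Definition~\ref{deflift}. The group $\Lambda$ preserves $\C v$ and $W$.
\item A $\Gamma$-invariant lattice $V_\cO=\cO v\oplus W_\cO$ over $\cO=\Z[\zeta,1/p]$, where $\zeta$ is a primitive $p$-th root of unity. Its reductions modulo non-zero ideals give finite quotients of $\Map(\Sigma)$.
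\end{itemize}

Much is known about the image of the full mapping class group. Roberts~\cite{rob01} proved irreducibility, and Larsen and Wang~\cite{lw} proved density in $\PU(V)$ for $g\ge2$. Masbaum and Reid~\cite{mr} and Funar~\cite{funar} combined this with strong approximation to obtain finite simple quotients. Recently, Detcherry, Godfard and Santharoubane~\cite{dgs} extended density to punctured surfaces and proved surjectivity modulo all unramified primes for $g\ge3$. These results do not determine the image of the handlebody group, which is neither normal nor of finite index. On the side of Heegaard splittings, it is classical that the matrix coefficient of $v$ computes the Witten-Reshetikhin-Turaev invariant of $M_\varphi$~\cite{kohno,rob94}. This was used to bound the Heegaard genus from below~\cite{garoufalidis} and to study random three-manifolds~\cite{dw}. Whether the representation holds any other information about the splitting depends on how large $\Lambda$ is inside the stabilizer of $\C v$. Our first result says that it is as large as it can be:

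\begin{rep}{Theorem}{thmdensity}[Density result]
Let $p\ge5$ be prime and $g\ge2$. The closure of the group generated by the twist operators about meridians of $H$ contains $\SU(W)$. In particular, $\SU(W)$ is the identity component of the closure of $\Lambda$.
\end{rep}

For $\Phi\in\Gamma$, we now write
\[
\Phi v=z(\Phi)\,v+w(\Phi)\qquad\text{with}\quad z(\Phi)\in\cO\ ,\quad w(\Phi)\in W_\cO\ .
\]
If $\Phi$ lifts $\varphi$, then $z(\Phi)$ is a normalization of the Witten-Reshetikhin-Turaev invariant of $M_\varphi$. It is determined by $M_\varphi$ and $g$ up to a power of a root of unity $\xi$, the framing anomaly. Theorem~\ref{thmdensity} implies that $z(\Phi)$, taken up to powers of $\xi$, classifies the closure of $\Lambda\Phi\Lambda$ (Proposition~\ref{propcompact}). Using all levels at once does not help:

\begin{rep}{Corollary}{coralllevels}
Let $\varphi,\psi\in\Map(\Sigma)$ be Heegaard splittings of genus $g\ge2$ of the same oriented three-manifold. Then there are $h_n,k_n\in\Map(H)$ such that $h_n\varphi k_n$ converges to $\psi$ in $\PU(V)$ for every prime $p\ge5$.
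\end{rep}

It is tempting to conclude that the finite quotients cannot distinguish splittings of one manifold either. This is wrong, because a lattice vector has a divisibility in addition to its length. Let $I(\Phi)\subset\cO$ be the ideal generated by the coordinates of $w(\Phi)$. It depends only on the double coset of $\varphi$, and we call it the \emph{splitting ideal} $I(\varphi)$. It is the only additional invariant:

\begin{rep}{Theorem}{thmclassification}[Classification result]
Let $p\ge5$ be prime and $g\ge2$. There is an integer $N\ge1$ such that the following are equivalent for all $\Phi,\Psi\in\Gamma$:
\begin{pnum}
\item $\Phi$ and $\Psi$ lie in the same double coset of $\Lambda$ modulo every non-zero ideal of $\cO[1/N]$.
\item $z(\Psi)\in\xi^\Z z(\Phi)$, and $I(\Phi)$ and $I(\Psi)$ generate the same ideal of $\cO[1/N]$.
\end{pnum}
\end{rep}

The splitting ideal is the unit ideal for a stabilized splitting, and it is replaced by its complex conjugate when the two handlebodies are exchanged (Proposition~\ref{propideal}). It is not an invariant of the manifold and the genus. To state this, let $\cI_n$ be the $n$-th term of the lower central series of the Torelli group $\cI_1$ of $\Sigma$.

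\begin{rep}{Theorem}{thmexamples}
Let $p\ge5$ be prime, $g\ge2$ and $n\ge1$. For all but finitely many prime ideals $\fq\subset\cO$ with $\fq\neq\bar\fq$, there is an oriented integral homology sphere with two Heegaard splittings $\varphi,\psi$ of genus $g$ that agree in $\Map(\Sigma)/\cI_n$ and satisfy
\[
I(\varphi)\subset\fq\ ,\qquad I(\psi)\not\subset\fq\ .
\]
In particular, their double cosets are different modulo $\fq$. For $g\ge4$, one can arrange that no homeomorphism of the manifold carries one Heegaard surface to the other.
\end{rep}

Inequivalent splittings can also be produced by geometric methods, see e.g.~\cite{htt}. The point of Theorem~\ref{thmexamples} is that a finite quantum quotient detects the difference. The splitting ideal is reminiscent of the ideal that Frohman and Kania-Bartoszy\'nska~\cite{fk} attach to a three-manifold with boundary. Our use of strong approximation on the groups $\cI_n$ parallels the construction of non-trivial ideals of that kind by Belletti and Detcherry~\cite{bd}.

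The main work lies in Theorem~\ref{thmdensity}. We cut $H$ into a ball, so that $V$ decomposes into genus zero spaces. One of these is a plane $U$, and we show that the closure of the genus zero group contains a copy of $\SU(U)$ that acts trivially on \emph{all} other summands. Changing the system of cutting disks then spreads this small group over $W$. The density theorems for $\Map(\Sigma)$ are not used.

Let us be precise about the scope. Birman's problem concerns arbitrary quotients, and we treat one family of them. Within this family, the integer $N=N(p,g)$ comes from strong approximation and is not explicit. We do not classify the double cosets at the primes dividing $pN$, and we make no claim for composite levels.

\section{A short reminder on the $\SO(3)$ skein spaces of handlebodies}
This section fixes the notation and collects the standard facts that we need. We refer to~\cite{bhmv} for the construction, to~\cite{mv} for the graphical calculus, and to~\cite{rob94} for the mapping class group action.

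Let $p\ge5$ be a prime. We use the Kauffman bracket at the primitive $2p$-th root of unity $A=\mathrm{i}^p e^{\pi\mathrm{i}/2p}$ and set $\zeta=A^2$, $q=\zeta^2$ and $\cO=\Z[\zeta,1/p]$. The \emph{colors} are the integers $0,\dots,f$ with $f=(p-3)/2$. The color $j$ stands for the Jones-Wenzl idempotent on $2j$ strands. A triple of colors $(a,b,c)$ is \emph{admissible} if
\[
|a-b|\le c\le a+b\qquad\text{and}\qquad a+b+c\le p-2\ .
\]
To a color $j$ we attach the numbers
\[
\delta_j=\frac{\zeta^{2j+1}-\zeta^{-2j-1}}{\zeta-\zeta^{-1}}\ ,\qquad \lambda_j=-\zeta^{2j+1}-\zeta^{-2j-1}\ ,\qquad \mu_j=q^{j(j+1)}\ .
\]
The integers $2j+1$ represent each class of $(\Z/p)^\times/\pm1$ exactly once. Therefore the $\mu_j$ are pairwise distinct, and so are the $\lambda_j^2$. The $\delta_j$ and the Gauss sums $G_\pm=\sum_j\delta_j^2\mu_j^{\pm1}$ are units of $\cO$. We have $G_+G_-=\sum_j\delta_j^2$, and $\xi:=G_+/G_-$ is a root of unity.

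The space $V$ is a finite-dimensional quotient of the Kauffman bracket skein module of $H$. It carries a positive definite Hermitian form, linear in the first argument, that we scale so that the empty skein $v$ has norm one. A \emph{meridian} is an essential simple closed curve on $\Sigma$ that bounds a disk in $H$.

\begin{remark}[Standard properties]\label{remfacts}
We will use the following:
\begin{pnum}
\item The admissible colorings of a trivalent spine of $H$ index an orthogonal basis of $V$, with the zero coloring corresponding to $v$. The $\cO$-span $V_\cO$ of this basis does not depend on the spine, and the squared norms of the basis vectors are units of $\cO$.

\item The skein algebra of $\Sigma$ acts on $V$. An essential simple closed curve $\gamma$ acts by $Z(\gamma)=\sum_j\lambda_jP^\gamma_j$, where the $P_j^\gamma$ are orthogonal projections summing to the identity. We say that $\gamma$ has color $j$ on the image of $P_j^\gamma$. For the meridian dual to an edge of a spine, this is the color of the edge.

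\item The twist operator $T_\gamma=\sum_j\mu_jP_j^\gamma$ is an automorphism of $V_\cO$. Each of $T_\gamma$ and $Z(\gamma)$ is a polynomial in the other. Sending the Dehn twist $t_\gamma$ to $T_\gamma$ defines a projective representation of $\Map(\Sigma)$, under which $\varphi$ conjugates $T_\gamma$ to $T_{\varphi(\gamma)}$. On $\Map(H)$, it agrees up to scalars with the geometric action on skeins.

\item\label{factcut} A \emph{cut system} consists of disjoint meridians $m_1,\dots,m_g$ that cut $\Sigma$ into a sphere $\Sigma_0$ with $2g$ holes. It gives an orthogonal decomposition
\[
V=\bigoplus_{a=(a_1,\dots,a_g)}B(a)\ ,
\]
where $m_i$ has color $a_i$ on $B(a)$. We call the $B(a)$ \emph{blocks}. Note that $B(0)=\C v$. As a module over the skein algebra of $\Sigma_0$, the block $B(a)$ is the space of a sphere with $2g$ marked points colored $a_1,a_1,\dots,a_g,a_g$. Points of color zero can be forgotten.

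\item\label{factfour} Let $g\ge2$. Denote the two holes of $\Sigma_0$ coming from $m_1$ by $\partial_1,\partial_2$, and those coming from $m_2$ by $\partial_3,\partial_4$. We fix a curve $x\subset\Sigma_0$ bounding a pair of pants with $\partial_1,\partial_2$, and a curve $y\subset\Sigma_0$ that meets $x$ twice and bounds a pair of pants with $\partial_2,\partial_3$. The colors of $y$ on $B(a)$ are exactly the $c$ for which $(a_1,a_2,c)$ is admissible.

The block $B(a,b):=B(a,b,0,\dots,0)$ has dimension $n+1$ with
\[
n=\min(2a,\,2b,\,p-2-2a,\,p-2-2b)\ .
\]
On this block, $x$ has the colors $0,\dots,n$, and $y$ has the colors $|a-b|,\dots,|a-b|+n$, each with multiplicity one. For these colors $c$ of $y$, the fusion formula for two parallel strands gives
\begin{equation}\label{eqnfusion}
\tr\left(P_0^xP_c^y\,|\,B(a,b)\right)=\frac{\delta_c}{\delta_a\delta_b}\ .
\end{equation}
\end{pnum}
\end{remark}

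\begin{definition}\label{deflift}
A \emph{lift} of $\varphi\in\Map(\Sigma)$ is an operator $T_{\gamma_1}^{\epsilon_1}\cdots T_{\gamma_l}^{\epsilon_l}$, where $\varphi=t_{\gamma_1}^{\epsilon_1}\cdots t_{\gamma_l}^{\epsilon_l}$ and $\epsilon_i=\pm1$. We denote by $\Gamma$ the group of all lifts, by $\Lambda$ the group of lifts of elements of $\Map(H)$, and by $\cT\subset\Lambda$ the group generated by the $T_m$ for meridians $m$.
\end{definition}

All elements of $\Gamma$ have a $p$-th root of unity as determinant, so the lifts of the identity form a finite group of scalars. The quotient of $\Gamma$ by this group is a quotient of $\Map(\Sigma)$, and its handlebody double cosets are the double cosets of $\Lambda$ in $\Gamma$. The group $\cT$ fixes $v$. Throughout, we extend automorphisms of $W=v^\perp$ to $V$ by letting them fix $v$.

Let $\tau(M)$ be the Witten-Reshetikhin-Turaev invariant in the following normalization: Color a surgery link for $M$ by the Kirby color $\omega$, i.e.\ the sum of all colors $j$ with weights $\delta_j$, and divide its bracket by $G_+^{b_+}G_-^{b_-}$. Here $b_\pm$ are the numbers of positive and negative eigenvalues of the linking matrix. The relation of $\tau$ to $z(\Phi)=\langle\Phi v,v\rangle$ is well known~\cite{kohno,rob94}. We include the argument because we need to control the roots of unity.

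\begin{proposition}\label{propvacuum}
Let $\Phi$ be a lift of $\varphi$.
\begin{pnum}
\item We have $z(\Phi)=\xi^e\,G_+^{-g-b_1(M_\varphi)}\,\tau(M_\varphi)$ for an integer $e$ that depends on the word defining $\Phi$, but not on $p$.
\item The orbit $\Lambda v$ is $\xi^\Z v$.
\item If $\Psi\in\Gamma$ satisfies $z(\Psi)\in\xi^\Z z(\Phi)$, then there is $h\in\Lambda$ with $z(\Phi h)=z(\Psi)$ and $\det(\Phi h)=\det\Psi$.
\end{pnum}
\end{proposition}

\begin{proof}
\begin{pnum}
\item The operator $T_\gamma^{\pm1}$ is $G_\mp^{-1}$ times the action of $\gamma$, colored by $\omega$, with framing $\mp1$ relative to $\Sigma$. The double of $H$ is surgery on a zero-framed unlink with $g$ components, whose $\omega$-colored bracket is $(G_+G_-)^g$. Hence $z(\Phi)$ is the $\omega$-colored bracket of a surgery link for $M_\varphi$, divided by $(G_+G_-)^gG_+^{n_+}G_-^{n_-}$, where $n_\pm$ counts the curves of framing $\pm1$. This link has $g+n_++n_-=b_++b_-+b_1(M_\varphi)$ components. The formula follows with $e=g+n_--b_-$.

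\item For $h\in\Lambda$, we have $hv=z(h)v$. Since $h$ and the identity describe the same manifold, (i) gives $z(h)\in\xi^\Z$. Conversely, let $m$ and $l$ be the standard meridian and longitude of one handle, and let $e_j$ be the core of this handle colored by $j$. The description of $T_l^{\pm1}$ just given yields
\begin{equation}\label{eqnS}
(T_mT_lT_m)^{\pm1}v=G_\mp^{-1}\sum_j\delta_je_j\ .
\end{equation}
Therefore $u:=(T_mT_lT_m)^2$ satisfies $uv=\xi v$. It lifts the half twist of the handle, which lies in $\Map(H)$.

\item A power of $u$ adjusts $z$. Every essential simple closed curve is the image of a meridian under a mapping class, so $\det\Gamma=\det\cT$. We can thus adjust the determinant by an element of $\cT$, which leaves $z$ unchanged.\qedhere
\end{pnum}
\end{proof}

\section{The density result}
In this section, $g\ge2$. We fix a cut system and use the notation of Remark~\ref{remfacts}~\ref{factcut} and~\ref{factfour}. Every simple closed curve in $\Sigma_0$ that is essential in $\Sigma$ is a meridian. Let $\cT_0\subset\cT$ be the subgroup generated by the twist operators of these curves. It preserves each block.

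We begin with irreducibility. As in~\cite{rob01}, the starting point is that the curve operators are polynomials in the twist operators. The first statement is known, see e.g.\ the discussion in~\cite{dgs}, and has a short skein-theoretic proof.

\begin{proposition}\label{propblocks}
The group $\cT_0$ acts irreducibly on every block $B(a)$.
\end{proposition}

\begin{proof}
The linear span of $\cT_0$ contains the operators of all multicurves in $\Sigma_0$, and hence of all links in $\Sigma_0\times[0,1]$. Such a link acts on $B(a)$ through the cylinder $S^2\times[0,1]$ containing the link and $2g$ vertical colored strands. Let $e,e'$ be colored trees from a basis of $B(a)$. Up to a non-zero factor, the operator $\langle-,e'\rangle e$ is given by the cylinder with the mirror image of $e'$ attached to the marked points at the bottom and $e$ attached to those at the top.

Join corresponding leaves of the two trees by arcs running parallel to the vertical strands. This gives a closed colored graph in $\Sigma_0\times[0,1]$. Encircle each of these arcs, together with its vertical strand, by the polynomial in a loop that projects to the color zero. By the fusion formula, this replaces two strands of color $j$ by $\delta_j^{-1}$ times a cap and a cup. The resulting linear combination of links therefore acts as a non-zero multiple of $\langle-,e'\rangle e$.
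\end{proof}

\begin{proposition}\label{propirreducible}
The group $\cT$ acts irreducibly on $W$.
\end{proposition}

\begin{proof}
Since the action is unitary, it suffices to show that an endomorphism of $V$ commuting with $\cT$ is a scalar on $W$. Such an endomorphism preserves the blocks, and by Proposition~\ref{propblocks} it acts on $B(a)$ by a scalar $\chi(a)$. The same applies to the cut system $m_1,y,m_3,\dots,m_g$, with scalars $\chi'$. If $(a_1,a_2,c)$ is admissible, the color $c$ of $y$ occurs on $B(a)$, and hence
\[
\chi(a_1,a_2,a_3,\dots,a_g)=\chi'(a_1,c,a_3,\dots,a_g)\ .
\]
Suppose that $a_1\neq0$ and $a_2<f$. Put $c=a_2+1-a_1$ if $a_1\le a_2$, and $c=a_1-a_2$ otherwise. Then both $(a_1,a_2,c)$ and $(a_1,a_2+1,c)$ are admissible. It follows that $\chi(a)$ does not depend on $a_2$ when $a_1\neq0$. The numbering of the meridians was arbitrary, so we may change any coordinate of $a$ as long as some other coordinate is non-zero. This gives $\chi(a)=\chi(1,\dots,1)$ for all $a\neq0$.
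\end{proof}

The next result is the central step. It concerns the two-dimensional block $U=B(f,f)$.

\begin{proposition}\label{propplane}
The complexified Lie algebra of the closure of $\cT_0$ contains $\fsl(U)$, acting by zero on $U^\perp$.
\end{proposition}

\begin{proof}
\begin{pnum}
\item We first recall why $\cT_0$ has dense image in $\PU(U)\cong\SO(3)$, compare~\cite{flw}. On $U$, both $T_x$ and $T_y$ have the eigenvalues $1$ and $q^2$, so they give rotations of order $p$. By~\eqref{eqnfusion}, the angle $\theta$ between their axes satisfies $\cos^2(\theta/2)=\delta_f^{-2}$, where $\delta_f=2\cos(\pi/p)$. In particular, the axes are different. A proper closed subgroup of $\SO(3)$ with two different axes of prime order $p\ge5$ must be icosahedral, with $p=5$ and $\cos\theta=\pm1/\sqrt5$. For $p=5$, however, we have $\cos\theta=2-\sqrt5$.

The complexified Lie algebra of the compact group $\overline{\cT_0}$ is reductive. By the density just proved, exactly one of its simple ideals acts non-trivially on $U$. We call this ideal $\fs$. It is normalized by $\cT_0$, and restriction to $U$ is a $\cT_0$-equivariant isomorphism $\fs\cong\fsl(U)$. This has two consequences:
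\begin{itemize}
\item An element of $\cT_0$ that is a scalar on $U$ commutes with $\fs$ on all of $V$.
\item There is a non-zero $E\in\fs$ with $T_xET_x^{-1}=q^2E$.
\end{itemize}
Since $\fs$ is simple, it remains to prove that $E$ vanishes on all blocks other than $U$.

\item Consider a block $B(a)$ with $a_i\neq0$ for some $i\ge3$, and let $\partial_5$ be a hole of $\Sigma_0$ coming from $m_i$. We will exploit that pushing this hole around commutes with $\fs$. For related irreducibility statements about point-pushing groups, see~\cite{ks,km}.

Choose a curve $x'\subset\Sigma_0$ that bounds a pair of pants with $x$ and $\partial_5$. On the other side of $x'$, choose a curve $\partial_4'$ that bounds a pair of pants with $x'$ and $\partial_3$. In the four-holed sphere bounded by $\partial_1,\partial_2,\partial_5,x'$, choose curves $\alpha,\beta$ such that $x,\alpha,\beta$ meet pairwise twice. If $\alpha$ and $\beta$ are suitably ordered, resolving the two crossings gives the relation~\cite{bp}
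\begin{equation}\label{eqnbp}
\frac{A^2\alpha\beta-A^{-2}\beta\alpha}{A^2-A^{-2}}=(A^2+A^{-2})\,x+\partial_5\,x'+\partial_1\partial_2
\end{equation}
in the skein algebra. After filling in all holes other than $\partial_1,\dots,\partial_4$, each of the curves $\alpha,\beta,\partial_4'$ becomes parallel to a hole. Their twist operators, like those of $\partial_1,\partial_2,\partial_3$, are thus scalars on $U$. Hence $E$ commutes with these twist operators and with the corresponding curve operators. By~\eqref{eqnbp}, and by the same argument for the four-holed sphere bounded by $\partial_3,\partial_4',\partial_5,x$, the restriction of $E$ to $B(a)$ commutes with
\[
-\lambda_0Z(x)+\lambda_{a_i}Z(x')\qquad\text{and}\qquad\lambda_{a_i}Z(x)-\lambda_0Z(x')\ .
\]
As $\lambda_{a_i}^2\neq\lambda_0^2$, it commutes with $Z(x)$ and therefore with $T_x$. Now $T_xET_x^{-1}=q^2E$ forces $E=0$ on $B(a)$.

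\item Finally, suppose that $E$ is non-zero on $B=B(a,b)$, and write $\dim B=n+1\ge2$. Then $a,b\neq0$. For $p=5$, this already means $B=U$, so let $p\ge7$.

The group $\cT_0$ acts on $\fs$ by inner automorphisms and hence preserves the $\fs$-isotypic components of $B$. By Proposition~\ref{propblocks}, there is only one, so that
\[
B\cong\operatorname{Sym}^k(U)\otimes B'\qquad\text{with}\quad k\ge1\ .
\]
By Schur's Lemma, every $h\in\cT_0$ acts as $\operatorname{Sym}^k(h|_U)\otimes h'$ for some automorphism $h'$ of $B'$.

We claim that $\dim B'=1$. The operators $T_x$ and $T_y$ have simple spectrum on $B$. Their eigenprojections are therefore tensor products of eigenprojections of rank one, say $P_0^x=Q\otimes Q'$ and $P^y_{c(i,l)}=Q_i\otimes Q'_l$, with pairwise distinct colors $c(i,l)$. Formula~\eqref{eqnfusion} becomes
\[
\delta_{c(i,l)}=\delta_a\delta_b\,\tr(QQ_i)\,\tr(Q'Q'_l)\ .
\]
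If $\dim B'\ge2$, we obtain four distinct colors with $\delta_{c_1}\delta_{c_2}=\delta_{c_3}\delta_{c_4}$. With $n_i=2c_i+1$ and the abbreviation $\{r\}=\zeta^r+\zeta^{-r}$, this reads
\[
\{n_1+n_2\}+\{n_3-n_4\}=\{n_3+n_4\}+\{n_1-n_2\}\ .
\]
None of the exponents is divisible by $p$, and $\zeta,\dots,\zeta^{p-1}$ are linearly independent over $\Q$. The two sides must thus agree term by term. Since $n_1+n_2\not\equiv\pm(n_1-n_2)$ modulo $p$, we get $n_1+n_2\equiv\pm(n_3+n_4)$ and $n_1-n_2\equiv\pm(n_3-n_4)$. Adding these congruences shows that $n_1$ is congruent to $\pm n_3$ or $\pm n_4$, a contradiction.

So $B'$ is a line and $k=n$. Comparing the eigenvalues of $T_x$, we see that the residues $j(j+1)$ for $0\le j\le n$ are, up to order and a common shift, the residues $2j$ for $0\le j\le n$. The two families then have the same variance in $\mathbb{F}_p$, where by variance we mean the mean of the squares minus the square of the mean. The formulas for sums of powers turn this into
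\[
\frac{n(n+2)(2n+1)(2n+3)}{45}=\frac{n(n+2)}{3}\qquad\text{in}\quad\mathbb{F}_p\ ,
\]
that is, $n(n+2)(n-1)(n+3)\equiv0$. Since $1\le n\le(p-3)/2$, we conclude that $n=1$.

Now $T_y$ has two eigenvalues on $B$, and their ratio is $q^{\pm2}$, as on $U$. They belong to the colors $c=|a-b|$ and $c+1$, so their ratio is also $q^{2(c+1)}$. Because $1\le c+1\le f$, this gives $c=0$ and $a=b$. Lastly, $1=n=\min(2a,p-2-2a)$ gives $a=f$. Hence $B=U$.\qedhere
\end{pnum}
\end{proof}

We need one more observation. It will rule out an invariant symplectic form, and later it will determine a trace field.

\begin{proposition}\label{propspectrum}
Let $t\in(\Z/p)^\times$ and $J\in\GL(W)$. Suppose that $JT_m^tJ^{-1}$ is a scalar multiple of $T_m$ on $W$ for each $m\in\{m_1,m_2,y\}$. Then $t=1$.
\end{proposition}

\begin{proof}
The curves $m_1,m_2,y$ bound a pair of pants. Every triple of their colors that occurs in $W$ is admissible, and every non-zero admissible triple occurs. In particular, each of the three operators has all the $\mu_j$ as eigenvalues on $W$. Their exponents $j(j+1)$ are the residues $(s-1)/4$, where $s=(2j+1)^2$ runs through the non-zero squares modulo $p$.

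Write $JT_m^tJ^{-1}=q^rT_m$. The set of residues $t(s-1)/4$ then equals the set of residues $r+(s-1)/4$. The non-zero squares sum to zero, so comparing the sums gives $r=(1-t)/4$ for all three curves. Consequently, $J$ maps the subspace with colors $(a,b,c)$ to the subspace with colors $(\iota a,\iota b,\iota c)$, where $\iota$ is the permutation of the colors given by $(2\iota(j)+1)^2\equiv t(2j+1)^2$. If $t\neq1$, then $\iota(0)\neq0$ and $a:=\iota^{-1}(0)\neq0$. The triple $(a,a,0)$ occurs in $W$, but its image $(0,0,\iota(0))$ is not admissible.
\end{proof}

\begin{theorem}[Density result]\label{thmdensity}
Let $p\ge5$ be prime and $g\ge2$. The closure of the group generated by the twist operators about meridians of $H$ contains $\SU(W)$. In particular, $\SU(W)$ is the identity component of the closure of $\Lambda$.
\end{theorem}

\begin{proof}
Let $\fg\subset\fsl(W)$ be the Lie algebra generated by the $\fsl(hU)$ for $h\in\cT$. It is normalized by $\cT$, and by Proposition~\ref{propplane} it lies in the complexified Lie algebra of $\overline{\cT}$. We need to show that $\fg=\fsl(W)$.

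Form a graph whose vertices are the planes $hU$, with an edge between two planes if they are not orthogonal. The connected components span mutually orthogonal subspaces. These are permuted by $\cT$, and their sum is $W$ by Proposition~\ref{propirreducible}. If some $T_m$ moved one of them, it would permute $p$ of them cyclically and have all $p$-th roots of unity as eigenvalues. But $T_m$ has at most $(p-1)/2$ eigenvalues, an observation that is also central in~\cite{lw}. So each of these subspaces is $\cT$-invariant, and the graph is connected. Given a $\fg$-invariant subspace, each plane $hU$ is either contained in it or orthogonal to it. Connectedness now shows that $\fg$ acts irreducibly on $W$. In particular, $\fg$ is semisimple.

We use the following classical fact, see e.g.~\cite[Proposition~6.4]{bh}: A connected algebraic subgroup of $\SL(W)$ that acts irreducibly and is normalized by a transvection is either $\SL(W)$ or the symplectic group of a non-degenerate alternating form. It applies to the group with Lie algebra $\fg$ because $\fsl(U)$ contains nilpotent elements of rank one. In the symplectic case, every element of $\cT$ would preserve the form up to a scalar. Let $J$ be the Gram matrix of the form in a basis that diagonalizes $T_{m_1},T_{m_2},T_y$. For each of these operators $T$, the matrix $TJT$ would be a multiple of $J$, and hence $JT^{-1}J^{-1}$ would be a multiple of $T$. This contradicts Proposition~\ref{propspectrum} with $t=-1$.

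The last assertion follows because $\Lambda$ acts on $\C v$ through a finite group and $\det\Lambda$ is finite.
\end{proof}

\section{The classification of double cosets}
We first draw the consequences for the compact groups $\overline\Lambda\subset\overline\Gamma$. Recall the notation $\Phi v=z(\Phi)v+w(\Phi)$ with $w(\Phi)\in W_\cO$. By unitarity,
\begin{equation}\label{eqnnorm}
\langle w(\Phi),w(\Phi)\rangle=1-|z(\Phi)|^2\ .
\end{equation}

\begin{proposition}\label{propcompact}
Let $g\ge2$ and $\Phi,\Psi\in\Gamma$. The double cosets $\Lambda\Phi\Lambda$ and $\Lambda\Psi\Lambda$ have the same closure if and only if $z(\Psi)\in\xi^\Z z(\Phi)$.
\end{proposition}

\begin{proof}
The condition is necessary by Proposition~\ref{propvacuum}~(ii). If it holds, Proposition~\ref{propvacuum}~(iii) allows us to assume that $z(\Phi)=z(\Psi)$ and $\det\Phi=\det\Psi$. By~\eqref{eqnnorm}, there is $X\in\SU(W)$ with $Xw(\Phi)=w(\Psi)$. Then $Y=(X\Phi)^{-1}\Psi$ fixes $v$ and has determinant one, so $Y\in\SU(W)$. Thus $\Psi=X\Phi Y$, and $X,Y\in\overline\Lambda$ by Theorem~\ref{thmdensity}.
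\end{proof}

\begin{corollary}\label{coralllevels}
Let $\varphi,\psi\in\Map(\Sigma)$ be Heegaard splittings of genus $g\ge2$ of the same oriented three-manifold. Then there are $h_n,k_n\in\Map(H)$ such that $h_n\varphi k_n$ converges to $\psi$ in $\PU(V)$ for every prime $p\ge5$.
\end{corollary}

\begin{proof}
Write $\varphi$ and $\psi$ as words in Dehn twists. The exponent in Proposition~\ref{propvacuum}~(i) does not depend on $p$. After appending a power of the word for $u$ to the word for $\varphi$, the two lifts therefore have the same $z$ for all $p$. Next, append twists about meridians until the two words have the same exponent sum on each $\Map(\Sigma)$-orbit of curves. Then the determinants agree for all $p$ as well. As in the previous proof, $\Psi_p=X_p\Phi_pY_p$ with $X_p,Y_p\in\SU(W_p)$, where the subscript indicates the level.

Consider the commutator subgroup of the free group on the set of meridians. By Theorem~\ref{thmdensity}, it has dense image in each $\SU(W_p)$. The dimension of $W_p$ increases strictly with $p$, so these groups have pairwise non-isomorphic simple Lie algebras. By Goursat's Lemma, the image is dense in every finite product of them. We can thus approximate $X_p$ and $Y_p$ for the first $n$ levels up to $1/n$.
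\end{proof}

We now come to the finite quotients. The following definition makes sense for all $g\ge1$.

\begin{definition}
The \emph{splitting ideal} $I(\Phi)$ of $\Phi\in\Gamma$ is the smallest ideal $\fa\subset\cO$ with $\Phi v\in\cO v+\fa V_\cO$. Equivalently, it is generated by the coordinates of $w(\Phi)$ in a basis of $W_\cO$.
\end{definition}

Since $\Lambda$ preserves $\cO v$ and $V_\cO$, the ideal $I(\Phi)$ depends only on $\Lambda\Phi\Lambda$. We write $I(\varphi)$ for the ideal of any lift of $\varphi$. For the same reason, $I(\Phi)+\fa$ depends only on the double coset of $\Phi$ modulo $\fa$.

Let $F=\Q(\zeta+\zeta^{-1})$. For a prime $\fp$ of $F$ not dividing $2p$, we denote by $R_\fp$ the $\fp$-adic completion of $\cO$. This is either an unramified quadratic extension of the completed ring of integers of $F$ or a product of two copies of it. In both cases, $W_\fp:=W_\cO\otimes_\cO R_\fp$ is a unimodular Hermitian module.

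\begin{proposition}\label{propapproximation}
Let $g\ge2$ and $\Delta=\{h\in\Lambda\mid hv=v,\ \det h=1\}$. There is a positive multiple $N$ of $2p$ such that $\Delta$ is dense in $\prod_{\fp\nmid N}\SU(W_\fp)$.
\end{proposition}

\begin{proof}
Following~\cite{mr}, we use Weisfeiler's strong approximation theorem~\cite[Theorem~10.5 and Corollary~10.6]{weisfeiler}: Let $\mathbf G$ be a simply connected, absolutely almost simple algebraic group over a number field $F$, and consider a finitely generated Zariski dense subgroup of $\mathbf G(F)$ whose traces in the adjoint representation generate $F$. Then, after discarding finitely many primes, the closure of this subgroup in the product of the groups of $\fp$-adic integral points is open. After discarding finitely many more, it is the whole product.

We take for $\mathbf G$ the special unitary group of $W_\cO\otimes\Q$, which is defined over $F$. The handlebody group is finitely generated~\cite{suzuki}, and hence so are $\Lambda$ and its normal subgroup $\Delta$ of finite index. Zariski density follows from Theorem~\ref{thmdensity}.

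It remains to check the trace field. Suppose that the Galois automorphism $\sigma:\zeta\mapsto\zeta^t$ fixes $\tr\Ad(h)$ for all $h\in\Delta$. We let $\sigma$ act on matrices with respect to the basis given by a spine with edges dual to $m_1,m_2,y$. The Zariski closure of $\{(h,\sigma h)\mid h\in\Delta\}$ in $\PGL(W)\times\PGL(W)$ surjects onto both factors. It is a proper subgroup because the two adjoint traces agree on it. By Goursat's Lemma, it is the graph of an automorphism $\vartheta$ of $\PGL(W)$. For a meridian $m$, the pair $(T_m,\sigma T_m)$ normalizes this graph, and since $\PGL(W)$ has trivial center, $\sigma T_m=\vartheta(T_m)$. For $m\in\{m_1,m_2,y\}$, the matrix $T_m$ is diagonal and $\sigma T_m=T_m^t$. The automorphism $\vartheta$ is inner, possibly after composition with the inverse transpose. Proposition~\ref{propspectrum} therefore gives $t=\pm1$, which means that $\sigma$ is trivial on $F$.
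\end{proof}

\begin{theorem}[Classification result]\label{thmclassification}
Let $p\ge5$ be prime and $g\ge2$. There is an integer $N\ge1$ such that the following are equivalent for all $\Phi,\Psi\in\Gamma$:
\begin{pnum}
\item $\Phi$ and $\Psi$ lie in the same double coset of $\Lambda$ modulo every non-zero ideal of $\cO[1/N]$.
\item $z(\Psi)\in\xi^\Z z(\Phi)$, and $I(\Phi)$ and $I(\Psi)$ generate the same ideal of $\cO[1/N]$.
\end{pnum}
\end{theorem}

\begin{proof}
We take $N$ from Proposition~\ref{propapproximation}. Assume (i). Then $I(\Phi)$ and $I(\Psi)$ have the same image modulo every non-zero ideal of $\cO[1/N]$, so they generate the same ideal. Moreover, the finite product $\prod_{\eta\in\xi^\Z}(z(\Psi)-\eta z(\Phi))$ lies in every non-zero ideal and hence vanishes. This proves (ii).

Now assume (ii). By Proposition~\ref{propvacuum}~(iii), we may suppose that $z(\Phi)=z(\Psi)$ and $\det\Phi=\det\Psi$. We claim that for every $\fp\nmid N$ there is $X_\fp\in\SU(W_\fp)$ with $X_\fp w(\Phi)=w(\Psi)$. Granting this, $Y_\fp=(X_\fp\Phi)^{-1}\Psi$ lies in $\SU(W_\fp)$ and $\Psi=X_\fp\Phi Y_\fp$. Approximating the families $(X_\fp)$ and $(Y_\fp)$ by elements of $\Delta$ then gives (i).

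The claim is trivial if the splitting ideals are zero. Otherwise, both generate the same ideal $cR_\fp$, where $c$ is not a zero divisor. We can write $w(\Phi)=ce$ and $w(\Psi)=ce'$ with primitive vectors $e,e'$, i.e.\ vectors whose coordinates generate the unit ideal. By~\eqref{eqnnorm}, they have the same norm $\nu=\langle e,e\rangle=\langle e',e'\rangle$.

The rest is the usual argument for Witt's theorem. Every conjugation-invariant unit of $R_\fp$ is a norm, so every unimodular Hermitian module over $R_\fp$ has an orthonormal basis. In particular, such a module of rank at least two contains a hyperbolic plane and hence vectors of any prescribed norm. Choose $e_1$ with $\langle e,e_1\rangle=1$, taking $e_1=\nu^{-1}e$ if $\nu$ is a unit. Then $e$ and $e_1$ span a unimodular submodule of rank at most two. Since $\dim W\ge4$, its complement contains a vector of norm $-\langle e_1,e_1\rangle$. After adding this vector to $e_1$, the pair $e,e_1$ has the Gram matrix
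\[
\begin{pmatrix}\nu&1\\1&0\end{pmatrix}.
\]
In the same way, $e'$ extends to a pair with this Gram matrix. The complements of the two planes are unimodular of equal rank, so some isometry of $W_\fp$ sends $e$ to $e'$. We can make its determinant one by rescaling a vector in an orthonormal basis of the complement. This proves the claim.
\end{proof}

It remains to understand the splitting ideal topologically. Let $r$ be the reflection of $H$ that preserves the standard meridians and longitudes. For $\varphi\in\Map(\Sigma)$, the gluing map $r\varphi r$ describes the mirror image of the splitting. The \emph{flip} $\varphi^*=r\varphi^{-1}r$ describes the splitting of the same oriented manifold in which the two handlebodies have been exchanged. We write $\varphi_1\#\varphi_2$ for the connected sum of two splittings.

\begin{proposition}\label{propideal}
The splitting ideal has the following properties:
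\begin{pnum}
\item $I(\varphi^{-1})=I(\varphi)$ and $I(r\varphi r)=I(\varphi^*)=\overline{I(\varphi)}$. Hence the unordered pair $\{I(\varphi),\overline{I(\varphi)}\}$ depends only on the homeomorphism type of the manifold together with its Heegaard surface.
\item $I(\varphi_1\#\varphi_2)=I(\varphi_1)+I(\varphi_2)$. If $\varphi$ is stabilized, then $I(\varphi)=\cO$.
\end{pnum}
\end{proposition}

\begin{proof}
\begin{pnum}
\item If $\Phi v\equiv zv$ modulo $\fa$, then $v\equiv z\,\Phi^{-1}v$. So $z$ is a unit modulo $\fa$ and $\Phi^{-1}v\equiv z^{-1}v$. By symmetry, $I(\Phi^{-1})=I(\Phi)$. The reflection acts on skeins by an antilinear involution that fixes $v$, preserves $V_\cO$ and conjugates $Z(\gamma)$ to $Z(r\gamma)$. It therefore conjugates $T_\gamma$ to $T_{r\gamma}^{-1}$, and a lift of $\varphi$ to a lift of $r\varphi r$. This gives the remaining formulas.

\item The subspace on which the separating meridian of the connected sum has color zero is the tensor product of the two skein spaces, compatibly with the bases. Twists on either side act on the respective factor. A lift of $\varphi_1\#\varphi_2$ thus sends the empty skein to $\Phi_1v\otimes\Phi_2v$, where $\Phi_i$ lifts $\varphi_i$. With $z_i=z(\Phi_i)$ and $I_i=I(\Phi_i)$, its ideal is $z_1I_2+z_2I_1+I_1I_2$. This equals $I_1+I_2$, because $\Phi_iv$ is primitive and hence $z_i\cO+I_i=\cO$. Finally, the genus one splitting of $S^3$ has the unit ideal by~\eqref{eqnS}.\qedhere
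\end{pnum}
\end{proof}

\begin{theorem}\label{thmexamples}
Let $p\ge5$ be prime, $g\ge2$ and $n\ge1$. For all but finitely many prime ideals $\fq\subset\cO$ with $\fq\neq\bar\fq$, there is an oriented integral homology sphere with two Heegaard splittings $\varphi,\psi$ of genus $g$ that agree in $\Map(\Sigma)/\cI_n$ and satisfy
\[
I(\varphi)\subset\fq\ ,\qquad I(\psi)\not\subset\fq\ .
\]
In particular, their double cosets are different modulo $\fq$. For $g\ge4$, one can arrange that no homeomorphism of the manifold carries one Heegaard surface to the other.
\end{theorem}

There are infinitely many $\fq$ with $\fq\neq\bar\fq$, for instance those above the rational primes congruent to $1$ modulo $p$.

\begin{proof}
Let $s$ be the product of the mapping classes $t_mt_lt_m$ over the $g$ handles. It is the standard splitting of $S^3$ and satisfies $s^*=s$. For a lift $S$ of $s$, we have $|z(S)|^2=(G_+G_-)^{-g}\neq1$. Let $\fq\neq\bar\fq$ be a prime that divides neither $1-|z(S)|^2$ nor the integer $N$ of Proposition~\ref{propapproximation}. Put $k=\cO/\fq$, and indicate reduction modulo $\fq$ by a subscript $k$.
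\begin{pnum}
\item We show that the image of $\Gamma$ contains $\SL(V_k)$. This is a surjectivity statement of the kind proved in~\cite{mr,funar,dgs}, and here it follows quickly from what we have. Since $\fq\neq\bar\fq$, Proposition~\ref{propapproximation} shows that the image contains $\SL(W_k)$, and hence also its conjugate by $S$. The Gram matrix of $v,Sv$ is invertible modulo $\fq$. Therefore $V_k=L\oplus L'$, where $L$ is spanned by $v,Sv$ and $L'=W_k\cap SW_k$. Also, $L$ is the direct sum of the lines $L\cap W_k$ and $L\cap SW_k$. The group $\SL(W_k)$ contains $1+X$ for all linear maps $X:L'\to L\cap W_k$ and $X:L/kv\to L'$. Its conjugate contains the corresponding elements for $SW_k$ and $Sv$. We thus obtain $1+X$ for all $X:L'\to L$ and all $X:L\to L'$, and these elements generate $\SL(V_k)$.

\item The lifts of the Torelli group give a subgroup of $\GL(V_k)$ that is normalized by $\SL(V_k)$. It is not central, because the twist operator of a separating curve has both $1$ and $q^2$ as eigenvalues. Hence it contains $\SL(V_k)$. Since $\SL(V_k)$ is perfect, the same holds for the lifts of $\cI_n$. We can therefore find $\varphi\in\cI_ns$ with a lift $\Phi$ whose reduction fixes $v$, but does not preserve $W_k$. The first condition gives $I(\varphi)\subset\fq$. The ideal $\overline{I(\varphi)}$ is generated by the numbers $\langle w,\Phi v\rangle=\langle\Phi^{-1}w,v\rangle$ for $w\in W_\cO$. So the second condition gives $\overline{I(\varphi)}\not\subset\fq$.

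Now let $\psi=\varphi^*$. Both $\varphi$ and $\psi$ lie in $\cI_ns$, and they are splittings of the same oriented integral homology sphere. By Proposition~\ref{propideal}~(i), we have $I(\psi)\not\subset\fq$.

\item For $g\ge4$, apply (ii) with the same $\fq$ in genus $2$ and in genus $g-2$. This gives $\varphi_1,\varphi_2$ whose ideals lie in $\fq$, but not in $\bar\fq$. Put $\varphi=\varphi_1\#\varphi_2$ and $\psi=\varphi_1\#\varphi_2^*$. Both can be taken in $\cI_ns$, since the Torelli group of a surface with one boundary component surjects onto that of the closed surface. By Proposition~\ref{propideal}, $I(\varphi)\subset\fq$, while $I(\psi)=I(\varphi_1)+\overline{I(\varphi_2)}$ is contained in neither $\fq$ nor $\bar\fq$. The unordered pairs from Proposition~\ref{propideal}~(i) are therefore different.\qedhere
\end{pnum}
\end{proof}

\begin{remark}[Which primes can distinguish the splittings of a given manifold]
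Fix a manifold $M$, a genus and a level. The number $1-|z(\Phi)|^2$ is then the same for all splittings of $M$, and by~\eqref{eqnnorm} it lies in $I(\Phi)\overline{I(\Phi)}$. If it is zero, all splitting ideals vanish because the Hermitian form is positive definite. Otherwise, they are among its finitely many divisors. The Witten-Reshetikhin-Turaev invariant of $M$ thus tells us in advance at which primes the splitting ideals can differ.
\end{remark}

\small
\begin{thebibliography}{BHMV95}

\bibitem[BBB08]{bbb}
J.~S. Birman, T.~E. Brendle, and N.~Broaddus.
Calculating the image of the second Johnson-Morita representation.
\emph{Adv. Stud. Pure Math.}, 52:119--134, 2008.

\bibitem[BD26]{bd}
G.~Belletti and R.~Detcherry.
Embeddability between 3-manifolds is not stable.
arXiv:2604.22387, 2026.

\bibitem[BH89]{bh}
F.~Beukers and G.~Heckman.
Monodromy for the hypergeometric function ${}_nF_{n-1}$.
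\emph{Invent. Math.}, 95:325--354, 1989.

\bibitem[BHMV95]{bhmv}
C.~Blanchet, N.~Habegger, G.~Masbaum, and P.~Vogel.
Topological quantum field theories derived from the Kauffman bracket.
\emph{Topology}, 34:883--927, 1995.

\bibitem[Bir75]{bir75}
J.~S. Birman.
On the equivalence of Heegaard splittings of closed, orientable 3-manifolds.
In \emph{Knots, groups, and 3-manifolds}, Ann. of Math. Stud.~84, pages 137--164, 1975.

\bibitem[Bir06]{bir06}
J.~S. Birman.
The topology of 3-manifolds, Heegaard distance and the mapping class group of a 2-manifold.
In \emph{Problems on mapping class groups and related topics}, Proc. Sympos. Pure Math.~74, pages 133--149, 2006. Problems numbered as in arXiv:math/0502545.

\bibitem[BJP08]{bjp}
J.~S. Birman, D.~Johnson, and A.~Putman.
Symplectic Heegaard splittings and linked abelian groups.
\emph{Adv. Stud. Pure Math.}, 52:135--220, 2008.

\bibitem[BP00]{bp}
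D.~Bullock and J.~H. Przytycki.
Multiplicative structure of Kauffman bracket skein module quantizations.
\emph{Proc. Amer. Math. Soc.}, 128:923--931, 2000.

\bibitem[DGS26]{dgs}
R.~Detcherry, P.~Godfard, and R.~Santharoubane.
On the density and surjectivity of $\SO(3)$-Witten-Reshetikhin-Turaev quantum representations.
arXiv:2607.09633, 2026.

\bibitem[DW11]{dw}
N.~M. Dunfield and H.~Wong.
Quantum invariants of random 3-manifolds.
\emph{Algebr. Geom. Topol.}, 11:2191--2205, 2011.

\bibitem[FK01]{fk}
C.~Frohman and J.~Kania-Bartoszy\'nska.
A quantum obstruction to embedding.
\emph{Math. Proc. Camb. Phil. Soc.}, 131:279--293, 2001.

\bibitem[FLW02]{flw}
M.~Freedman, M.~Larsen, and Z.~Wang.
The two-eigenvalue problem and density of Jones representation of braid groups.
\emph{Comm. Math. Phys.}, 228:177--199, 2002.

\bibitem[Fun13]{funar}
L.~Funar.
Zariski density and finite quotients of mapping class groups.
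\emph{Int. Math. Res. Not.}, 2013(9):2078--2096, 2013.

\bibitem[Gar98]{garoufalidis}
S.~Garoufalidis.
Applications of quantum invariants in low dimensional topology.
\emph{Topology}, 37:219--224, 1998.

\bibitem[HTT09]{htt}
J.~Hass, A.~Thompson, and W.~Thurston.
Stabilization of Heegaard splittings.
\emph{Geom. Topol.}, 13:2029--2050, 2009.

\bibitem[KM18]{km}
G.~Kuperberg and S.~Ming.
On TQFT representations of mapping class groups with boundary.
Preprint, 2018.

\bibitem[Koh92]{kohno}
T.~Kohno.
Topological invariants for 3-manifolds using representations of mapping class groups~I.
\emph{Topology}, 31:203--230, 1992.

\bibitem[KS18]{ks}
T.~Koberda and R.~Santharoubane.
Irreducibility of quantum representations of mapping class groups with boundary.
\emph{Quantum Topol.}, 9:633--641, 2018.

\bibitem[LW05]{lw}
M.~Larsen and Z.~Wang.
Density of the $\SO(3)$ TQFT representation of mapping class groups.
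\emph{Comm. Math. Phys.}, 260:641--658, 2005.

\bibitem[MR12]{mr}
G.~Masbaum and A.~W. Reid.
All finite groups are involved in the mapping class group.
\emph{Geom. Topol.}, 16:1393--1411, 2012.

\bibitem[MV94]{mv}
G.~Masbaum and P.~Vogel.
3-valent graphs and the Kauffman bracket.
\emph{Pacific J. Math.}, 164:361--381, 1994.

\bibitem[Rob94]{rob94}
J.~Roberts.
Skeins and mapping class groups.
\emph{Math. Proc. Camb. Phil. Soc.}, 115:53--77, 1994.

\bibitem[Rob01]{rob01}
J.~Roberts.
Irreducibility of some quantum representations of mapping class groups.
\emph{J. Knot Theory Ramif.}, 10:763--767, 2001.

\bibitem[Suz77]{suzuki}
S.~Suzuki.
On homeomorphisms of a 3-dimensional handlebody.
\emph{Canad. J. Math.}, 29:111--124, 1977.

\bibitem[Wei84]{weisfeiler}
B.~Weisfeiler.
Strong approximation for Zariski-dense subgroups of semi-simple algebraic groups.
\emph{Ann. Math.}, 120:271--315, 1984.

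\end{thebibliography}

\end{document}
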